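\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mut}{\operatorname{mut}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Newton--Okounkov bodies of flag varieties and centered mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 05E10, 13F60, 14M15}
\keywords{Newton--Okounkov body, combinatorial mutation, flag variety, polar dual}

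\begin{document}

\begin{abstract}
Fujita and Higashitani connected several families of Newton--Okounkov bodies of flag varieties by combinatorial mutations, and did the same for their polar duals in the anticanonical case. To pass to the duals, they located the interior lattice point type by type, using explicit inequalities for string polytopes. We show that its location is not needed. If the polar dual of a polytope about an interior lattice point is a lattice polytope, then every mutation which keeps the polytope convex can be recentered at that point. Together with a direct convexity argument for transfer maps, this gives short and uniform proofs of their three main theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Newton--Okounkov bodies \cite{KK,LM} attaches a convex body to a line bundle on a projective variety, once a valuation on the function field has been chosen. On a flag variety, different valuations produce
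\begin{enumerate}
\item[(i)] the string polytopes \cite{Kav},
\item[(ii)] the Nakashima--Zelevinsky polytopes \cite{FN},
\item[(iii)] the FFLV (Feigin--Fourier--Littelmann--Vinberg) polytopes \cite{FeFL3,Kir}.
\end{enumerate}
Fujita--Oya \cite{FO} placed (i) and (ii) in a larger family, indexed by the seeds of a cluster algebra. Fujita--Higashitani \cite{FH} then proved that these polytopes are connected by the combinatorial mutations of Akhtar--Coates--Galkin--Kasprzyk \cite{ACGK}. The purpose of this paper is to simplify their proof.

\begin{ntn}
The letters $M$ and $N$ stand for mutually dual lattices, with real spans $M_\R$, $N_\R$ and pairing $\pair{\cdot}{\cdot}$. Polytopes are convex, and a \emph{unimodular transformation} is a linear automorphism of the lattice. The polar dual of $Q\subseteq M_\R$ is $Q^\ast=\{v\in N_\R\mid \pair{x}{v}\geq-1\text{ for all }x\in Q\}$. If a polytope $P\subseteq M_\R$ has only one interior lattice point $a$, we put $P^\vee=(P-a)^\ast$.
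\end{ntn}

Let $G$ be a simply-connected semisimple complex algebraic group, with Weyl group $W$, longest element $w_0$, set of dominant integral weights $P_+$, and Weyl vector $\rho$. For $w\in W$ and $\lambda\in P_+$, write $\Delta_t(w,\lambda)$, $t\in\mathbb T$, for the Fujita--Oya polytopes of the Schubert variety $X(w)$; see Section \ref{s:cluster}. For $\bm i$ in the set $R(w)$ of reduced words, write $\Delta_{\bm i}(\lambda)$ and $\widetilde\Delta_{\bm i}(\lambda)$ for the string polytope and the Nakashima--Zelevinsky polytope. The following are Theorems 1--3 of \cite{FH}.

\begin{mainthm}\label{t:1}
The following hold.
\begin{enumerate}
\item Fix $w\in W$ and $\lambda\in P_+$. Up to unimodular transformations, any two of the polytopes $\Delta_t(w,\lambda)$ are combinatorially mutation equivalent in $M_\R$.
\item Each $\Delta_t=\Delta_t(w_0,2\rho)$ has a unique interior lattice point $a_t$, and $\Delta_t^\vee$ is a lattice polytope. Up to unimodular transformations, any two of the $\Delta_t-a_t$ are combinatorially mutation equivalent in $M_\R$, and any two of the $\Delta_t^\vee$ are so in $N_\R$.
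\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{t:2}
For $G=SL_{n+1}(\C)$, let $\mathcal P(\lambda)$ consist of $FFLV(\lambda)$ and all $\Delta_{\bm i}(\lambda)$, $\widetilde\Delta_{\bm i}(\lambda)$ with $\bm i\in R(w_0)$.
\begin{enumerate}
\item For every $\lambda\in P_+$, any two members of $\mathcal P(\lambda)$ are combinatorially mutation equivalent in $M_\R$ up to unimodular transformations and lattice translations.
\item The duals of any two members of $\mathcal P(2\rho)$ are combinatorially mutation equivalent in $N_\R$ up to unimodular transformations.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{t:3}
For $G=Sp_{2n}(\C)$, let $GT(\lambda)$ and $FFLV(\lambda)$ be the Gelfand--Tsetlin and FFLV polytopes of type $C_n$.
\begin{enumerate}
\item For every $\lambda\in P_+$, suitable lattice translates of $GT(\lambda)$ and $FFLV(\lambda)$ are combinatorially mutation equivalent in $M_\R$.
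\item The duals $GT(2\rho)^\vee$ and $FFLV(2\rho)^\vee$ are combinatorially mutation equivalent in $N_\R$.
\end{enumerate}
\end{mainthm}

In \cite{FH}, Theorem \ref{t:1} is proved for simply-laced $G$, and the extension to other types is indicated in a remark. Our argument does not distinguish between types.

The obstacle in Theorem \ref{t:1} (2) is that a mutation is only piecewise linear, so it need not commute with translation by $a_t$. In \cite[Example 4.6 and Proposition 4.20]{FH}, this is overcome by showing that $a_t$ lies on every wall. The point is read off from Littelmann's inequalities \cite{Lit} separately in types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$, converted to cluster coordinates by an explicit matrix, and followed along the exchange tree. Later, Cho--Kim--Kim--Park \cite[Proposition B]{CKKP} propagated a Fano property along tropicalized cluster mutations. They assume that the center is fixed by the mutations, and their application to $G/B$ also starts from Littelmann's inequalities.

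We replace these computations by one observation in convex geometry, Theorem \ref{t:center}: \emph{if $P^\vee$ is a lattice polytope and a mutation keeps $P$ convex, then every wall along which it bends $P$ passes through the interior lattice point}. This makes part (2) of each theorem a formal consequence of part (1).

For Theorems \ref{t:2} and \ref{t:3}, we factor the transfer map of Stanley \cite{Sta} and Ardila--Bliem--Salazar \cite{ABS} one coordinate at a time, as in \cite{Hig,FH}. In \cite{FH}, the convexity of the intermediate images is taken from the theory of marked chain-order polytopes \cite{FF,FFLP}, and the interior lattice points from \cite{FFP}. We need neither: convexity follows from the fact that the inverse transfer map has convex coordinates.

As in \cite{FH}, the starting point is the construction of the polytopes $\Delta_t(w,\lambda)$ in \cite{FO}, stated as Theorem \ref{t:FO}, and we do not reprove it. Beyond this, we use Weyl's dimension formula, Ehrhart--Macdonald reciprocity, and two standard facts on string polytopes from \cite{Lit}. No result of \cite{FH} is assumed. Three known auxiliary facts (Propositions \ref{p:dual}, \ref{p:trop} and \ref{p:string}) are included with their short proofs.

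\section{Newton--Okounkov bodies attached to seeds}\label{s:cluster}

This section fixes notation and states the result that we take from \cite{FO}.

Let $B\subseteq G$ be a Borel subgroup. The Schubert variety $X(w)\subseteq G/B$ contains the unipotent cell $U_w^-$ as an open subset, and $\C[U_w^-]$ is an upper cluster algebra \cite{BFZ}. Its seeds are indexed by the vertices $t$ of a regular tree $\mathbb T$. The seed at $t$ consists of cluster variables $(A_{j;t})_{j\in J}$, where $J=J_{\rm uf}\sqcup J_{\rm fr}$, and an integer matrix $\varepsilon=(\varepsilon_{k,j})_{k\in J_{\rm uf},\,j\in J}$. This matrix has full rank and skew-symmetrizable principal part. In particular, each row $\varepsilon_k$ is nonzero and $\varepsilon_{k,k}=0$.

Choose a total order on $\Z^J$, compatible with addition, in which all rows $\varepsilon_k$ are positive. Taking the exponent of the lowest Laurent monomial in the $A_{j;t}$ defines a valuation $v_t$ on $\C(X(w))$. Let $\mathcal L_\lambda$ be the line bundle given by $\lambda\in P_+$, and $\tau_\lambda$ its lowest weight section. Then
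\[
\Delta_t(w,\lambda)=\overline{\bigl\{\,v_t(\sigma/\tau_\lambda^l)/l \bigm| l\geq1,\ 0\neq\sigma\in H^0(X(w),\mathcal L_\lambda^{\otimes l})\,\bigr\}}\subseteq\R^J .
\]
With $[c]_+=\max\{c,0\}$, the \emph{tropicalized cluster mutation} at $t$ in direction $k\in J_{\rm uf}$ is the map $\mu_k^T\colon\R^J\to\R^J$ given by
\[
\mu_k^T(g)_k=-g_k,\qquad \mu_k^T(g)_j=g_j+[-\varepsilon_{k,j}]_+\,g_k+\varepsilon_{k,j}[g_k]_+\quad(j\neq k).
\]

\begin{thm}[{\cite[Proposition A and Theorems B, C, D]{FO}}]\label{t:FO}
Let $w\in W$ and $\lambda\in P_+$.
\begin{enumerate}
\item Each $\Delta_t(w,\lambda)$ is a rational polytope, independent of the chosen order.
\item If an edge labeled $k$ joins $t$ to $t'$, then $\Delta_{t'}(w,\lambda)=\mu_k^T(\Delta_t(w,\lambda))$.
\item For $\bm i\in R(w)$, each of $\Delta_{\bm i}(\lambda)$ and $\widetilde\Delta_{\bm i}(\lambda)$ agrees with some $\Delta_t(w,\lambda)$ up to a unimodular transformation and a lattice translation.
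\end{enumerate}
\end{thm}

\section{Combinatorial mutations and interior lattice points}

After recalling the two kinds of mutations, we prove that mutations can be recentered. We then express $\mu_k^T$ as a mutation.

\subsection{Definitions}

We follow \cite[Section 3]{ACGK}. Let $\eta\in M$ be primitive, and let $F\subseteq\eta^\perp\subseteq N_\R$ be a lattice polytope. The \emph{mutation in $M_\R$} given by these data is
\[
\varphi_{\eta,F}(x)=x-m(x)\eta,\qquad\text{where } m(x)=\min_{f\in F}\pair{x}{f}.
\]
Since $m$ is constant along lines parallel to $\eta$, this map is a homeomorphism with inverse $\varphi_{-\eta,F}$. It fixes $0$ and preserves $M$.

For a polytope $R\subseteq N_\R$ and $h\in\Z$, put $R_h=\{v\in R\mid\pair{\eta}{v}=h\}$. Suppose that $R$ is a lattice polytope, and that for each $h<0$ there is a possibly empty lattice polytope $G_h$ such that $G_h+|h|F$ lies in $R_h$ and contains every vertex of $R$ of height $h$. Then the \emph{mutation in $N_\R$}
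\[
\mut_\eta(R,F)=\conv\Bigl(\bigcup_{h<0}G_h\cup\bigcup_{h\geq0}(R_h+hF)\Bigr)
\]
is said to be well-defined. It does not depend on the choice of the $G_h$ \cite[Proposition 1]{ACGK}.

Two rational polytopes in $M_\R$ (resp., lattice polytopes in $N_\R$) are \emph{combinatorially mutation equivalent} if they are joined by a finite chain of such polytopes, each a mutation of the preceding one. Equivalence ``up to'' some maps means that these maps are also allowed as steps.

\begin{defi}
A polytope $P\subseteq M_\R$ is \emph{centered at $a\in M$} if $a$ is an interior point of $P$ and $(P-a)^\ast$ is a lattice polytope.
\end{defi}

In this case $a$ is the only interior lattice point of $P$. Indeed, for any such point $b$ and any vertex $v$ of $(P-a)^\ast$, the integer $\pair{b-a}{v}$ exceeds $-1$, so it is nonnegative. As $0$ is interior to $(P-a)^\ast$, this forces $b=a$.

\subsection{Recentering a mutation}

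Fix $\eta$ and $F$, and write $\varphi=\varphi_{\eta,F}$. For $v\in N_\R$, $f\in F$ and $h=\pair{\eta}{v}$, the relation $\pair{\eta}{f}=0$ gives
\begin{equation}\label{e:key}
\pair{\varphi(x)}{v+hf}=\pair{x}{v}+h\bigl(\pair{x}{f}-m(x)\bigr).
\end{equation}
Call $x\in M_\R$ \emph{generic} if it takes distinct values at the vertices of $F$, and let $f_x$ be the vertex with the smallest value. The nongeneric points form a finite union of linear hyperplanes.

\begin{lem}\label{l:local}
Let $P$ and $\varphi(P)$ be polytopes, $v\in N_\R$, and $h=\pair{\eta}{v}$. If $v$ attains its minimum on $P$ at a generic point $x$, then $v+hf_x$ attains its minimum on $\varphi(P)$ at $\varphi(x)$, and the two minima are equal.
\end{lem}

\begin{proof}
By \eqref{e:key}, we have $\pair{\varphi(y)}{v+hf_x}=\pair{y}{v}$ for all $y$ near $x$. Hence $v+hf_x$ has a local minimum on $\varphi(P)$ at $\varphi(x)$. A local minimum of a linear function on a convex set is global.
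\end{proof}

\begin{thm}\label{t:center}
Let $P$ be centered at $a$, and assume that $\varphi(P)$ is a polytope. Let $F_a$ be the face of $F$ on which $a$ is minimal. Then $\varphi=\varphi_{\eta,F_a}$ on $P$, and
\[
\varphi_{\eta,F_a}(P-a)=\varphi(P)-\varphi(a).
\]
\end{thm}

\begin{proof}
Let $x\in P$ be generic, and put $f=f_x$. We claim that $f\in F_a$. Move $x$ in the direction $\eta$ as far as $P$ allows; this keeps it generic and does not change $f$. It is stopped by a facet, so now $\pair{x}{v}=\pair{a}{v}-1$ for a vertex $v\in N$ of $P^\vee$ with $h=\pair{\eta}{v}<0$. By Lemma \ref{l:local}, the minimum of $v+hf$ on $\varphi(P)$ is $\pair{a}{v}-1$. This functional is nonzero, because it takes the value $h$ at $\eta$. Its value at the interior point $\varphi(a)$ is therefore larger than the minimum, and \eqref{e:key} gives
\[
h\bigl(\pair{a}{f}-m(a)\bigr)>-1.
\]
The first factor is a negative integer and the second is a nonnegative integer. So the second is zero, which is the claim.

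Thus $\varphi$ and $\varphi_{\eta,F_a}$ agree at the generic points of $P$, and by continuity on all of $P$. Since $a$ has the constant value $m(a)$ on $F_a$, we also have $\varphi_{\eta,F_a}(x-a)=\varphi_{\eta,F_a}(x)-\varphi(a)$ for every $x$.
\end{proof}

Once the center is at the origin, the passage to $N_\R$ is the usual duality of \cite{ACGK} and \cite{Hig}. The use of a generic point of a facet below is as in \cite{Hig}.

\begin{prop}\label{p:dual}
Let $Q$ be centered at $0$, and assume that $Q'=\varphi(Q)$ is a polytope. Then $Q'$ is centered at $0$, and $\mut_\eta(Q^\ast,F)$ is well-defined and equal to $(Q')^\ast$.
\end{prop}

\begin{proof}
The origin is interior to $Q'$. Put $R=Q^\ast$ and $R'=(Q')^\ast$. Given a vertex $v$ of $R$ of height $h$, choose a generic $x$ in the relative interior of the corresponding facet of $Q$. By Lemma \ref{l:local}, the minimum of $v+hf_x$ on $Q'$ is $-1$. It is attained on the image of a neighborhood of $x$ in that facet, hence on a facet of $Q'$. So $v+hf_x$ is a vertex of $R'$. The same argument for $\varphi^{-1}=\varphi_{-\eta,F}$ shows that every vertex of $R'$ of height $h$ has the form $v+hf$, where $v$ is a vertex of $R$ and $f$ is a vertex of $F$. In particular, $R'$ is a lattice polytope.

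Since $\pair{x}{f}\geq m(x)$ for all $x$ and all $f\in F$, identity \eqref{e:key} yields
\[
R_h+hF\subseteq R'_h\quad(h\geq0),\qquad R'_h+|h|F\subseteq R_h\quad(h<0).
\]
Take $G_h=\conv(R'_h\cap N)$. The second inclusion and the statement on the vertices of $R$ show that $\mut_\eta(R,F)$ is well-defined. It lies in $R'$ by the first inclusion, and it contains every vertex of $R'$ by the description of these vertices.
\end{proof}

\begin{cor}\label{c:chain}
Let $P$ and $P'$ be combinatorially mutation equivalent in $M_\R$ up to unimodular transformations and lattice translations, and let $P$ be centered at $a$. Then $P'$ is centered at some $a'$. Up to unimodular transformations, $P-a$ and $P'-a'$ are combinatorially mutation equivalent in $M_\R$, and $P^\vee$ and $(P')^\vee$ are so in $N_\R$. If the given chain uses no unimodular transformation, then neither do the resulting chains.
\end{cor}

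\begin{proof}
It suffices to treat one step. A translation changes neither $P-a$ nor $P^\vee$. A unimodular transformation acts on $P-a$, and its inverse transpose acts on $P^\vee$. For a mutation, apply Theorem \ref{t:center}, and then Proposition \ref{p:dual} with $Q=P-a$ and $F_a$ in place of $F$.
\end{proof}

\subsection{Tropicalized cluster mutations}

Take $M=\Z^J$, with standard basis $e_j$ and dual basis $e_j^\ast$.

\begin{prop}[{cf.\ \cite[Proposition 3.8]{FH}}]\label{p:trop}
The map $\mu_k^T$ is a mutation in $M_\R$ followed by a unimodular transformation.
\end{prop}

\begin{proof}
Write $\varepsilon_k=c\eta$ with $\eta$ primitive and $c\in\Z_{>0}$. As $\varepsilon_{k,k}=0$, the segment $F=\conv(0,-ce_k^\ast)$ lies in $\eta^\perp$, and $\varphi_{\eta,F}(g)=g+[g_k]_+\varepsilon_k$. Let $L$ be the linear map which agrees with $\mu_k^T$ on $\{g_k\leq0\}$. It is an integral involution fixing $\varepsilon_k$. Hence $\mu_k^T(g)=L(g)+[g_k]_+\varepsilon_k=L(\varphi_{\eta,F}(g))$.
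\end{proof}

\section{Case of flag varieties and Schubert varieties}

To apply Corollary \ref{c:chain}, we need one centered member of the family $\{\Delta_t\}$. We first obtain it from a lattice point count, and then prove Theorem \ref{t:1}.

\subsection{String polytopes}

For $\bm i\in R(w_0)$, the string polytope is rational, satisfies $\Delta_{\bm i}(k\lambda)=k\Delta_{\bm i}(\lambda)$, and has $\dim V(\lambda)$ lattice points, where $V(\lambda)$ is the irreducible $G$-module of highest weight $\lambda$ \cite[Section 1]{Lit}. The next statement and its method are due to Steinert \cite{Ste}; the last step is Hibi's criterion \cite{Hib}.

\begin{prop}\label{p:string}
For $\bm i\in R(w_0)$, the polytope $P=\Delta_{\bm i}(2\rho)$ is centered.
\end{prop}

\begin{proof}
Let $d$ be the number of positive roots, so that $P\subseteq\R^d$. By Weyl's formula, $kP$ has $E(k)=(2k+1)^d$ lattice points; in particular $\dim P=d$. By Ehrhart--Macdonald reciprocity \cite[Theorem 4.1]{BR}, the interior of $kP$ has $(-1)^dE(-k)=(2k-1)^d$ lattice points for $k\geq1$. So $P$ has an interior lattice point $a$. Put $Q=P-a$.

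For every integer $k\geq0$, the interior of $(k+1)Q$ contains $kQ$ and has the same number of lattice points. Therefore $\gamma(x)=\min\{s\geq0\mid x\in sQ\}$ is an integer for all $x\in M$. If $v$ is a vertex of $Q^\ast$, then $\gamma=-\pair{\cdot}{v}$ on the cone over the corresponding facet. The lattice points of this full-dimensional cone generate $M$, so $v\in N$.
\end{proof}

\subsection{Mutations of Newton--Okounkov bodies}

\begin{proof}[Proof of Theorem \ref{t:1}]
The tree $\mathbb T$ is connected, so (1) follows from Theorem \ref{t:FO} (1), (2) and Proposition \ref{p:trop}. By Proposition \ref{p:string} and Theorem \ref{t:FO} (3), some $\Delta_t(w_0,2\rho)$ is centered. Now Corollary \ref{c:chain} turns (1) into (2).
\end{proof}

\begin{rem}
Although it is not needed, the formula $a_t=b:=\sum_{j\in J_{\rm fr}}e_j$ of \cite[Proposition 4.20]{FH} can now be recovered in all types at once. The frozen variables are the ratios $\sigma_i/\tau_{\varpi_i}$, where $\varpi_i$ runs over the fundamental weights and $\sigma_i$ is a highest weight section of $\mathcal L_{\varpi_i}$. The cell $U^-_{w_0}$ is the nonvanishing locus of $\sigma=\prod_i\sigma_i\tau_{\varpi_i}$. Let $k\in J_{\rm uf}$. For large $l$, the product $A_{k;t}\sigma^l$ is a global section of $\mathcal L_{2\rho}^{\otimes l}$, so $b+e_k/l\in\Delta_t$. Applying this also to the $k$-th neighbor of $t$, we see that $\Delta_t$ has points on both sides of $\{g_k=0\}$. The mutation in Proposition \ref{p:trop} is thus not linear on $\Delta_t$. By Theorem \ref{t:center}, $F_{a_t}$ is then the whole segment $F$, that is, $(a_t)_k=0$.

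Next, the sections $\prod_i\sigma_i^{c_i}\tau_{\varpi_i}^{2-c_i}$ with $0\leq c_i\leq2$ show that $\Delta_t$ contains the cube $\{0\}\times[0,2]^{J_{\rm fr}}$. Hence $b+s(b-a_t)\in\Delta_t$ for small $s>0$. So $b$ is an interior point, and $b=a_t$.
\end{rem}

\section{Comparison with FFLV polytopes}

We first connect the two polytopes of a marked poset by mutations. We then specialize to types $A_n$ and $C_n$.

\subsection{Marked poset polytopes}

Let $\Pi$ be a finite poset, and write $q\lessdot p$ if $p$ covers $q$. Fix a set $\Pi_0$ of \emph{marked} elements which includes all minimal and maximal elements, and an order-preserving \emph{marking} $\ell\colon\Pi_0\to\Z$. Take $M=\Z^{\Pi\setminus\Pi_0}$. In this subsection, a point $x\in M_\R$ is extended to $\Pi$ by $x_p=\ell_p$ for $p\in\Pi_0$.

Following \cite{ABS}, the \emph{marked order polytope} $\mathcal O$ is defined by $x_q\leq x_p$ for all $q\lessdot p$. The \emph{marked chain polytope} $\mathcal C$ is defined by $y_p\geq0$ for all unmarked $p$, together with
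\[
y_{p_1}+\dots+y_{p_k}\leq\ell_{p_{k+1}}-\ell_{p_0}
\]
for all chains $p_0\lessdot p_1\lessdot\dots\lessdot p_{k+1}$ in which exactly the two ends are marked. (The inequalities for nonsaturated chains, also listed in \cite{ABS}, follow from these.)

For $S\subseteq\Pi\setminus\Pi_0$, define $T_S\colon M_\R\to M_\R$ by
\[
T_S(x)_p=x_p-\max_{q\lessdot p}x_q\quad(p\in S),\qquad T_S(x)_p=x_p\quad(p\notin S).
\]
The \emph{transfer map} is $T=T_{\Pi\setminus\Pi_0}$. The following theorem contains \cite[Theorem 5.3]{FH}.

\begin{thm}\label{t:poset}
Let $u\in M$ be such that, for each unmarked $p$, the numbers $u_q$ with $q\lessdot p$ are all equal. Then $\mathcal O-u$ and $\mathcal C-T(u)$ are combinatorially mutation equivalent in $M_\R$.
\end{thm}

\begin{proof}
The equation $y=T_S(x)$ is solved from the bottom of $\Pi$ upward by
\[
x_p(y)=y_p+\max_{q\lessdot p}x_q(y)\quad(p\in S),\qquad x_p(y)=y_p\quad(p\notin S).
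\]
By induction, each $x_p(y)$ is a maximum of finitely many integral affine functions. The compact set $T_S(\mathcal O)$ is cut out by
\[
y_p\geq0\quad(p\in S),\qquad x_q(y)\leq y_p\quad(q\lessdot p,\ p\in\Pi\setminus S),
\]
so it is a rational polytope. If $S=\Pi\setminus\Pi_0$, then $x_q(y)$ is the maximum of $\ell_{p_0}+y_{p_1}+\dots+y_{p_k}$ over the chains $p_0\lessdot\dots\lessdot p_k=q$ in which only $p_0$ is marked. Hence $T(\mathcal O)=\mathcal C$.

Starting from $S=\emptyset$, add the unmarked elements one at a time, larger ones first. When $p$ is added to form $S'=S\cup\{p\}$, no $q\lessdot p$ lies in $S$. Put $z=T_S(x)-T_S(u)$, and set $e_q^\ast=0$ for marked $q$. Then $x_q=u_q+\pair{z}{e_q^\ast}$ for every $q\lessdot p$. Since these $u_q$ are equal,
\[
T_{S'}(x)-T_{S'}(u)=z-\max_{q\lessdot p}\pair{z}{e_q^\ast}\,e_p=\varphi_{-e_p,F}(z),\qquad F=\conv\{-e_q^\ast\mid q\lessdot p\}.
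\]
Thus the polytopes $T_S(\mathcal O)-T_S(u)$ form the required chain.
\end{proof}

\subsection{Types $A$ and $C$}

Let $G$ be $SL_{n+1}(\C)$ or $Sp_{2n}(\C)$, and view $\lambda\in P_+$ as a partition $\lambda_1\geq\dots\geq\lambda_{n+1}=0$. Put
\[
\Pi_C=\{(i,j)\in\Z^2\mid 1\leq i\leq j+1,\ i+j\leq2n+1\},\qquad \Pi_A=\{(i,j)\in\Pi_C\mid j\leq n\}.
\]
In either set, let $(i,j)$ cover those of $(i+1,j)$ and $(i,j+1)$ that belong to the set. A rank function is $r(i,j)=2n+1-i-j$. Mark $(i,i-1)$ by $\lambda_i$ for $1\leq i\leq n+1$, and mark all elements of rank $0$ by $0$. The inequalities of $\mathcal O$ are then the interlacing conditions which define $GT(\lambda)$. Those of $\mathcal C$ are the Dyck path inequalities which define $FFLV(\lambda)$; see \cite{FeFL1,FeFL2} and \cite[Section 4]{ABS}.

The marking is a nondecreasing function of the rank, so it extends to an integer-valued nondecreasing function $u$ of the rank on the whole poset. The lower covers of an element all have the same rank. By Theorem \ref{t:poset}, for every such $u$,
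\begin{equation}\label{e:GT}
GT(\lambda)-u\ \text{ and }\ FFLV(\lambda)-T(u)\ \text{ are combinatorially mutation equivalent in }M_\R .
\end{equation}
For $\lambda=2\rho$, we have $\lambda_i=2(n+1-i)=r(i,i-1)$, so we may take $u=r$. Then $GT(2\rho)-u$ is defined by $\pair{z}{e_p^\ast-e_q^\ast}\geq-1$ for $q\lessdot p$, again with $e_q^\ast=0$ for marked $q$. Hence $GT(2\rho)$ is centered at $u$.

\begin{proof}[Proof of Theorem \ref{t:2}]
For $\bm i=(1,2,1,3,2,1,\dots,n,\dots,1)$, the string polytope $\Delta_{\bm i}(\lambda)$ agrees with $GT(\lambda)$ up to a unimodular transformation and a lattice translation \cite[Corollary 5]{Lit}. By Theorem \ref{t:1} (1), Theorem \ref{t:FO} (3) and \eqref{e:GT}, every member of $\mathcal P(\lambda)$ is therefore equivalent to $GT(\lambda)$ in the sense of (1). Since $GT(2\rho)$ is centered, Corollary \ref{c:chain} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
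Part (1) is \eqref{e:GT}. That chain uses no unimodular transformation, and $GT(2\rho)$ is centered, so Corollary \ref{c:chain} gives (2).
\end{proof}

\end{document}
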